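\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newcommand{\C}{{\mathcal C}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\EOP}{\hfill $\Box$}
\newcommand{\pf}{\noindent{\bf Proof.} }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{A Short Proof of the $(r,\delta)$-Locality of Cyclic Codes from Their Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Locally repairable codes with $(r,\delta)$-locality ($(r,\delta)$-LRCs) were defined by
Prakash et al.\ so that several erased symbols can be restored from a few others. Qiu, Zheng
and Fu proved that a cyclic code has this property whenever its zeros include a product $AB$
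of two suitable sets of roots of unity, and they based their constructions of optimal cyclic
$(r,\delta)$-LRCs on this theorem. Their proof builds a local parity-check matrix over an
extension field and then descends to the base field. This paper proves the full theorem in a
few lines, by writing one polynomial in two ways. No auxiliary lemma, matrix or descent is
needed. We also show that the numerical hypothesis of the theorem holds automatically for
non-zero codes, and we derive their four generic constructions from a single count.
\end{abstract}

\section{Introduction}

Let $\C$ be an $[n,k]$ linear code over the finite field $\bF_q$, with coordinates
$0,1,\dots,n-1$. Gopalan et al.~\cite{Gopalan2012} studied codes in which each symbol is
determined by at most $r$ others, so that a failed storage node can be rebuilt cheaply.
Prakash et al.~\cite{Prakash2012} extended the notion to several failures. One says that $\C$
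has {\it $(r,\delta)$-locality}, or is an {\it $(r,\delta)$-LRC}, if every coordinate lies in
a set $S$ with
\[ |S|\leq r+\delta-1 \quad\mbox{and}\quad d(\C|_S)\geq\delta . \]
Here $\C|_S$ is the restriction of $\C$ to $S$, and the second condition means that each of
its non-zero words has weight at least $\delta$. By~\cite{Prakash2012}, every $(r,\delta)$-LRC
with $k\geq 1$ obeys the Singleton-like bound
\begin{equation}\label{eq:singleton}
d(\C)\leq n-k+1-\left(\left\lceil\frac{k}{r}\right\rceil-1\right)(\delta-1),
\end{equation}
and it is called {\it optimal} when equality holds.

For a cyclic code one would like to read locality from the zeros. Tamo et al.~\cite{Tamo2016}
showed that a coset of a group of roots of unity among the zeros gives $(r,2)$-locality. Chen
et al.~\cite{Chen2018} obtained $(r,\delta)$-locality from $\delta-1$ such cosets, and Fang
and Fu~\cite{Fang2020} used this criterion for codes of unbounded length. It remains the tool
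in recent work on quantum LRCs~\cite{Agrawal2026,Rajpurohit2026}, but it requires
$(r+\delta-1)\mid n$. Qiu, Zheng and Fu~\cite[Theorem~3.3]{Qiu2021} removed that restriction by
allowing an arbitrary product $AB$ of two sets of zeros. Their proof, the only one we know of,
has three parts. It characterizes locality by the existence of a certain matrix of dual
codewords~\cite[Lemma~3.1]{Qiu2021}. It transfers locality to a subfield subcode by expanding
such a matrix in a basis~\cite[Lemma~3.2]{Qiu2021}. Finally it assembles the matrix, one row
for each element of $B$, and verifies the independence of its columns.

The aim of this paper is to replace all three parts by one observation
(see Theorem~\ref{thm:locality}). If a codeword $c(x)$ vanishes on $AB$, then every linear
combination of the polynomials $c(ax)$, $a\in A$, vanishes on $B$. Such a combination merely
rescales the coefficients of $c(x)$, and it can be chosen to delete exactly those outside a
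repair set. The weight of $c$ on that set can then be read off.

Two ingredients come from earlier work. The repair sets, which are the supports of
minimum-weight words in an auxiliary dual code, are those of~\cite{Qiu2021}. Multiplying a word
coordinatewise by a word of an auxiliary code is a classical device. It underlies the distance
bounds of Roos~\cite{Roos1983} and of van Lint and Wilson~\cite{vanLint1986}, and it is the
basic step in the error-locating pairs of Pellikaan~\cite{Pellikaan1992} and of Duursma and
K\"otter~\cite{Duursma1994}. Our contribution is to apply this device to locality. No result of
these five papers is used in our proofs.

Section~\ref{sec:preli} fixes notation and quotes two distance bounds.
Section~\ref{sec:locality} proves the locality theorem. Section~\ref{sec:optimal} derives the
generic optimal constructions of~\cite{Qiu2021}, and Section~\ref{sec:concluding} is a brief
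summary.

\section{Preliminaries}\label{sec:preli}

\subsection{Cyclic codes and their zeros}

We identify a word $c=(c_0,\dots,c_{n-1})$ with the polynomial
$c(x)=\sum_{i=0}^{n-1}c_ix^i$, and we use the following notation throughout.
\begin{itemize}
\item $(n,q)=1$, $\bK$ is the splitting field of $x^n-1$ over $\bF_q$, and $\R_n\subset\bK$ is
the group of $n$-th roots of unity.
\item The {\it complete defining set} of a cyclic code of length $n$ is the set of elements of
$\R_n$ at which all its codewords vanish.
\item For $A,B\subseteq\R_n$, we put $AB=\{ab \mid a\in A,\ b\in B\}$.
\item $\bar\C_A=\{c\in\bK^n \mid c(a)=0 \mbox{ for all } a\in A\}$ is the cyclic code over
$\bK$ with complete defining set $A$.
\item If $A$ is closed under $z\mapsto z^q$, then $\C_A=\bar\C_A\cap\bF_q^n$ is the cyclic
code over $\bF_q$ with complete defining set $A$. Its dimension is $n-|A|$.
\item $d_A^\perp=d(\bar\C_A^\perp)$ and $d_B=d(\bar\C_B)$. These are defined when
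$A\neq\emptyset$ and $B\neq\R_n$, which we assume whenever they appear.
\end{itemize}

By definition, $\bar\C_A$ is the orthogonal complement of the vectors $(1,a,\dots,a^{n-1})$,
$a\in A$. So these vectors span the dual code $\bar\C_A^\perp$, which is also cyclic. In other
words, $\bar\C_A^\perp$ consists of the words $h$ of the form
\begin{equation}\label{eq:dual}
h_i=\sum_{a\in A}\lambda_a a^i \quad (0\leq i\leq n-1), \qquad \lambda_a\in\bK .
\end{equation}

\subsection{Two known bounds on the minimum distance}

The locality theorem does not depend on the next two results. They are needed only for the
example and the constructions. Write $[u,v]=\{u,u+1,\dots,v\}$ and
$\beta^I=\{\beta^i \mid i\in I\}$ for a set $I$ of integers. In both lemmas, $\beta$ is any
primitive $n$-th root of unity and $\theta\in\R_n$.

\begin{lem}[BCH bound \cite{Macwilliams1977}]\label{lem:BCH}
A non-zero cyclic code of length $n$ whose complete defining set contains
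$\theta\beta^{[0,D-2]}$ has minimum distance at least $D$.
\end{lem}

\begin{lem}[Betti--Sala bound \cite{Betti2006}]\label{lem:BS}
Let $m,\delta\geq 1$ and
\begin{equation}\label{eq:BS}
E=[0,m\delta-1]\cup\bigcup_{j=m}^{2m}[j\delta+1,\,j\delta+\delta-1].
\end{equation}
A non-zero cyclic code of length $n$ whose complete defining set contains $\theta\beta^E$ has
minimum distance at least $(m+1)\delta$.
\end{lem}

\section{$(r,\delta)$-locality from a product of zeros}\label{sec:locality}

The last sentence of the following theorem is~\cite[Theorem~3.3]{Qiu2021}.

\begin{theorem}\label{thm:locality}
Let $A,B\subseteq\R_n$, and let $\C$ be a cyclic code of length $n$ over $\bF_q$ whose complete
defining set contains $AB$. Then every coordinate lies in a set $S$ with $|S|=d_A^\perp$ and
$d(\C|_S)\geq d_B$. In particular, if $d_A^\perp\geq d_B$, then $\C$ has
$(d_A^\perp-d_B+1,\,d_B)$-locality.
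\end{theorem}

\pf Take $h\in\bar\C_A^\perp$ of weight $d_A^\perp$, shifted cyclically so that its support $S$
contains the given coordinate, and write it as in~(\ref{eq:dual}). For $c\in\C$, put
\begin{equation}\label{eq:identity}
w(x)=\sum_{a\in A}\lambda_a\,c(ax)=\sum_{i=0}^{n-1}h_ic_i\,x^i .
\end{equation}
The first sum vanishes on $B$ because $c$ vanishes on $AB$, so $w\in\bar\C_B$. The second sum
shows that $w$ has the same weight as $c|_S$. Hence this weight is $0$ or at least $d_B$.
\EOP

\begin{remark}\label{rem:automatic}\rm
The hypothesis $d_A^\perp\geq d_B$ holds automatically if $\C\neq\{0\}$. Indeed, take
$c\in\C$ and a coordinate $i$ with $c_i\neq0$. For the set $S$ containing $i$, the weight of
$c|_S$ is at least $d_B$ and at most $|S|=d_A^\perp$.
\end{remark}

\begin{remark}\rm
The word $c$ has entries in $\bF_q$ and $w$ has entries in $\bK$, but the proof only compares
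their numbers of non-zero entries. This is why no descent from $\bK$ to $\bF_q$ is required.
Note also that the support of any non-zero $h\in\bar\C_A^\perp$, of minimum weight or not,
satisfies $d(\C|_S)\geq d_B$ by the same argument.
\end{remark}

The version with both distances measured over $\bF_q$~\cite[Corollary~3.6]{Qiu2021} follows in
the same way, without comparing minimum distances over the two fields.

\begin{corollary}
Let $A,B\subseteq\R_n$ be closed under $z\mapsto z^q$, and suppose that $t=d(\C_A^\perp)$ and
$\delta=d(\C_B)$ satisfy $t\geq\delta$. Then $\C_{AB}$ has $(t-\delta+1,\delta)$-locality.
\end{corollary}

\pf The codes $\C_A$ and $\bar\C_A$ have the same generator polynomial, so $\C_A$ spans
$\bar\C_A$ over $\bK$ and $\C_A^\perp\subseteq\bar\C_A^\perp$. Repeat the proof of
Theorem~\ref{thm:locality} with $h\in\C_A^\perp$ of weight $t$. Now $w$ has its coefficients in
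$\bF_q$, so it lies in $\C_B$.
\EOP

\medskip
The identity~(\ref{eq:identity}) also lets one check the following example
from~\cite{Qiu2021} by hand.

\begin{example}\rm
Let $q=2$ and $n=31$, and let $\alpha$ generate $\bF_{32}^*$. Take
$A=\{1,\alpha,\alpha^2,\alpha^4,\alpha^8,\alpha^{16}\}$, and let $B$ be the set of conjugates
of $\alpha^5$. Lemma~\ref{lem:BCH} with $\theta=\beta=\alpha^5$ gives $d_B\geq3$. Choosing all
$\lambda_a=1$ gives $h_i=1+{\rm Tr}(\alpha^i)$, where ${\rm Tr}$ is the trace to $\bF_2$. Thus
$w$ arises from $c$ by keeping the $15$ coordinates with ${\rm Tr}(\alpha^i)=0$ and setting the
others to zero. This set of coordinates and its shifts show that $\C_{AB}$ has
$(13,3)$-locality.
\end{example}

\section{Optimal cyclic $(r,\delta)$-LRCs}\label{sec:optimal}

In~\cite{Qiu2021} the case $n\mid(q-1)$ and the cases $n\mid(q+1)$ with $\delta$ even or odd
are treated separately. Here we treat them together. Fix $\delta\geq2$, a primitive $n$-th root
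of unity $\beta$, elements $\theta,\gamma\in\R_n$ and a non-empty set $I$ of integers. Put
\begin{equation}\label{eq:AB}
A=\theta\beta^{I},\qquad B=\gamma\beta^{[0,\delta-2]},\qquad\mbox{so that}\qquad
AB=\theta\gamma\,\beta^{I+[0,\delta-2]} .
\end{equation}
Throughout this section we assume that $AB$ is closed under $z\mapsto z^q$. This always holds
when $n\mid(q-1)$, and it means closure under inversion when $n\mid(q+1)$. We write
$k=n-|AB|$ for the dimension of $\C_{AB}$, and $r$ denotes any integer with
$r\geq d_A^\perp-\delta+1$.

\begin{lem}\label{lem:count}
If $AB\neq\R_n$, then $r\geq1$ and $\C_{AB}$ is an $(r,\delta)$-LRC. Suppose further that
integers $D$ and $s$ satisfy
\[ d(\C_{AB})\geq D,\qquad |AB|=D-1+s(\delta-1),\qquad k>sr . \]
Then $\C_{AB}$ is optimal and $d(\C_{AB})=D$.
\end{lem}

\pf Lemma~\ref{lem:BCH} gives $d_B\geq\delta$, so the first claim follows from
Theorem~\ref{thm:locality} and Remark~\ref{rem:automatic}. If $k>sr$, then
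$\lceil k/r\rceil-1\geq s$. The right side of~(\ref{eq:singleton}) is therefore at most
$|AB|+1-s(\delta-1)=D$, while the left side is at least $D$.
\EOP

\subsection{Codes from the BCH bound}

\begin{theorem}\label{thm:BCH}
Let $m,s\geq1$ and $I=[0,m-1]\cup\{i_1,\dots,i_s\}$, where $i_1\geq m-1+\delta$,
$i_s\leq n-\delta$ and $i_{e+1}-i_e\geq\delta$ for $1\leq e<s$. Then $\C_{AB}$ is an
$(r,\delta)$-LRC of dimension $k=n-m+1-(s+1)(\delta-1)$. If $k>sr$, in particular if
$\lceil k/r\rceil=s+1$, then it is optimal with minimum distance $m+\delta-1$.
\end{theorem}

\pf The set $I+[0,\delta-2]$ is the disjoint union of $[0,m+\delta-3]$ and the $s$ intervals
$[i_e,i_e+\delta-2]$, all contained in $[0,n-2]$. Hence $AB\neq\R_n$ and
$|AB|=m+\delta-2+s(\delta-1)$. By Lemma~\ref{lem:BCH}, the first interval gives
$d(\C_{AB})\geq m+\delta-1$. Apply Lemma~\ref{lem:count} with $D=m+\delta-1$.
\EOP

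\begin{remark}\rm
Take $r=d_A^\perp-\delta+1$. Then the choices $\gamma=1$, $\gamma=\beta^{-(\delta-2)/2}$
($\delta$ even) and $\gamma=\beta^{-(\delta-3)/2}$ ($\delta$ odd) give Theorems~4.1, 5.1
and~5.11 of~\cite{Qiu2021}, respectively. For $s=1$ the condition $k>sr$ reads
$\delta-2<n-m-d_A^\perp$. This is the criterion by which optimal codes with
$(r+\delta-1)\nmid n$ are found there.
\end{remark}

Since $r$ may be any integer with $r+\delta-1\geq d_A^\perp$, explicit families need only one
dual word of low weight, and not the exact value of $d_A^\perp$.

\begin{corollary}\label{cor:explicit}
Let $r\geq1$ be such that $L=r+\delta-1$ divides $n$, and put $\nu=n/L$. For
$0\leq\ell\leq\nu-2$ and $0\leq j\leq i\leq r-1$, let
\[ I=[0,\ell L+i]\cup\{j+eL \mid \ell<e<\nu\}. \]
Then $\C_{AB}$ is an optimal $(r,\delta)$-LRC with parameters
$[n,\ (\nu-\ell)r-i,\ \ell L+i+\delta]$.
\end{corollary}

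\pf The set $A$ contains a coset of the subgroup of $\R_n$ of order $\nu$, namely
$\theta\beta^j\langle\beta^L\rangle$. In~(\ref{eq:dual}), take $\lambda_a=1$ on this coset and
$\lambda_a=0$ elsewhere. Then $h_u$ equals $\nu(\theta\beta^j)^u\neq0$ if $\nu\mid u$, and $0$
otherwise. So $d_A^\perp\leq L$. Theorem~\ref{thm:BCH} applies with $m=\ell L+i+1$,
$s=\nu-\ell-1$ and $i_e=j+(\ell+e)L$, and it gives $k=(s+1)r-i>sr$.
\EOP

\medskip
The sets $A$ and $B$ in Corollaries~4.2, 5.2 and~5.12 of~\cite{Qiu2021} all have this form.

\subsection{Codes from the Betti--Sala bound}

\begin{theorem}\label{thm:BS}
Let $m\geq1$, $n\geq(2m+1)\delta$ and
$I=[0,(m-1)\delta+1]\cup\{j\delta+1 \mid m\leq j\leq2m\}$. Then $\C_{AB}$ is an
$(r,\delta)$-LRC of dimension $k=n-m\delta-(m+1)(\delta-1)$. If $k>mr$, in particular if
$\lceil k/r\rceil=m+1$, then it is optimal with minimum distance $(m+1)\delta$.
\end{theorem}

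\pf Here $I+[0,\delta-2]$ is the set $E$ of~(\ref{eq:BS}), which lies in $[0,n-1]$ and omits
$m\delta$. Hence $AB\neq\R_n$ and $|AB|=m\delta+(m+1)(\delta-1)$. By Lemma~\ref{lem:BS},
Lemma~\ref{lem:count} applies with $D=(m+1)\delta$ and $s=m$.
\EOP

\medskip
For $n\mid(q-1)$ and $r=d_A^\perp-\delta+1$ this is~\cite[Theorem~4.10]{Qiu2021}. The condition
$n\geq(2m+1)\delta$ says that the elements of $E$ are distinct modulo $n$, which is implicit in
the dimension formula stated there.

\section{Concluding remark}\label{sec:concluding}

We proved the locality theorem of Qiu, Zheng and Fu directly from the definitions, using the
single identity~(\ref{eq:identity}). It shows that each local code is, after rescaling its
coordinates, contained in a shortening of the cyclic code with zeros $B$. Together with the
known distance bounds, this yields their generic constructions of optimal cyclic
$(r,\delta)$-LRCs by counting zeros, with no distinction between $n\mid(q-1)$ and
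$n\mid(q+1)$.

\end{document}
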